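\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{\it Remark}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} \ }
\def\qed{\hfill $\square$}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bR}{{\bf R}}
\newcommand{\HH}{{\cal H}_{L,N}}
\newcommand{\dd}{{\rm d}}

\title{Classical and hypergeometric solutions of the polynomial Hamiltonian system $\HH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On one hyperplane of its parameter space, Tsuda's isomonodromic system $\HH$ is known to have solutions governed by a linear Pfaffian system of hypergeometric type. For all $L$, $N$ and all values of the parameters, we prove that three properties of a solution are equivalent: it is governed by a linear Pfaffian system; it is classical; its semisimplified monodromy has a finite braid orbit. We then list these orbits when the exponents at the finite poles satisfy no rational relation, the exponents at infinity being arbitrary. Only hypergeometric ones occur. In particular, at a very general point of the hyperplane, Tsuda's family exhausts the classical solutions, algebraic ones included.
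\end{abstract}

\section{Introduction}

Let $L\ge2$ and $N\ge1$, and put $X=\{x\in\C^N \mid x_i\ne0,1,\ x_i\ne x_j\ (i\ne j)\}$. Our subject is the Hamiltonian system $\HH$ of \cite{tsu14}:
\[
\frac{\partial q_n^{(i)}}{\partial x_j}=\frac{\partial H_j}{\partial p_n^{(i)}},\quad
\frac{\partial p_n^{(i)}}{\partial x_j}=-\frac{\partial H_j}{\partial q_n^{(i)}}
\qquad(1\le i,j\le N,\ 1\le n\le L-1),
\]
\begin{align*}
x_iH_i={}&\sum_{n=0}^{L-1}e_nq_n^{(i)}p_n^{(i)}
+\sum_{j=0}^N\sum_{0\le m<n\le L-1}q_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}\\
&+\sum_{0\le j\le N,\ j\ne i}\frac{x_j}{x_i-x_j}\sum_{m,n=0}^{L-1}q_m^{(i)}p_m^{(j)}q_n^{(j)}p_n^{(i)}.
\end{align*}
Here $x_0=q_n^{(0)}=q_0^{(i)}=1$, while $p_n^{(0)}$ and $p_0^{(i)}$ are determined by $\sum_{i=0}^Nq_n^{(i)}p_n^{(i)}=\kappa_n$ and $\sum_{n=0}^{L-1}q_n^{(i)}p_n^{(i)}=\theta_i$. The constants obey $\sum e_n=(L-1)/2$ and $\sum\kappa_n=\sum\theta_i$. For $L=2$ this is the Garnier system, and ${\cal H}_{2,1}$ is the sixth Painlev\'e equation $P_{\rm VI}$.

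A solution of $\HH$ is an isomonodromic family of Fuchsian systems of rank $L$ with the exponents
\[
\begin{array}{cl}
(-\theta_i,0,\ldots,0)&\text{at } u_i=1/x_i\quad(0\le i\le N),\\
(e_0,\ldots,e_{L-1})&\text{at } u_{N+1}=0,\\
(\kappa_0-e_0,\ldots,\kappa_{L-1}-e_{L-1})&\text{at } u_{N+2}=\infty.
\end{array}
\]
We write $\rho$ for its monodromy representation. The group $\pi_1(X)$ acts on the conjugacy classes of such representations by braiding the poles.

Tsuda \cite[Theorems 1.1 and 3.2]{tsu12} proved that, if $\kappa_0=\sum_{i=1}^N\theta_i$, then $\HH$ has the $N(L-1)$-parameter family of solutions
\begin{equation}\label{eq:tsuda}
q_n^{(i)}=0,\quad p_n^{(i)}=-\theta_i\,y_n^{(i)}/y_0\qquad(i,n\ge1).
\end{equation}
Here $(y_0,y_n^{(i)})$ runs over the solutions, with $y_0\ne0$, of the linear Pfaffian system of rank $N(L-1)+1$ attached to the series
\[
F_{L,N}=\sum_{m\in\Z_{\ge0}^N}\ \prod_{n=1}^{L-1}\frac{(e_n-e_0)_{|m|}}{(e_n-e_0-\kappa_n)_{|m|}}\prod_{i=1}^N\frac{(-\theta_i)_{m_i}}{m_i!}\,x_i^{m_i}.
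\]
We ask which solutions can be linearized in this way, on this hyperplane or anywhere else, and whether any other solution is expressible by known functions.

A solution is called {\it classical} if its components lie at the top of a tower $\C(x)=K_0\subset K_1\subset\cdots\subset K_m$ of finitely generated fields of meromorphic functions on a polydisc. The fields are required to be closed under differentiation, and each step to be of one of two kinds:
\begin{itemize}
\item[(A)] $K_j/K_{j-1}$ has transcendence degree at most one;
\item[(B)] $K_j=K_{j-1}(g)$, where $g$ is a holomorphic map to a complex algebraic group $G$ and $(\partial g/\partial x_i)g^{-1}\in{\rm Lie}\,G\otimes K_{j-1}$ for all $i$.
\end{itemize}
Thus we allow algebraic operations, quadratures, linear equations and abelian functions, as in \cite{ume90}, and also equations of the first order, as in \cite{nis88}. Our first result has no hypothesis on the parameters.

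\begin{thm}\label{thm:A}
For a solution of $\HH$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] It is classical.
\item[\rm(ii)] Its components are rational functions of $x$ and of the entries of a fundamental matrix of one integrable linear Pfaffian system over $\C(x)$.
\item[\rm(iii)] The semisimplification of $\rho$ has a finite orbit under $\pi_1(X)$.
\end{itemize}
\end{thm}

To turn (iii) into a list we impose a condition which leaves $\kappa$ free:
\begin{itemize}
\item[(G)] for all $0\le i<j\le N$, the numbers $1,\theta_i,\theta_j,e_1-e_0,\ldots,e_{L-1}-e_0$ are linearly independent over ${\mathbb Q}$.
\end{itemize}

\begin{thm}\label{thm:B}
Assume {\rm(G)}. A solution of $\HH$ is classical if and only if every composition factor of $\rho$ is of one of the following types:
\begin{itemize}
\item[\rm(I)] it has rank one;
\item[\rm(II)] it is ramified at exactly one of $u_0,\ldots,u_N$;
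\item[\rm(III)] it has rank two, is ramified at exactly two of $u_0,\ldots,u_N$, and is scalar at $\infty$.
\end{itemize}
\end{thm}

By Levelt's theorem \cite[Theorem 3.5]{bh89}, the factors (II) and (III) are monodromy representations of ${}_rF_{r-1}$ and ${}_2F_1$, up to a M\"obius transformation and a twist of rank one.

A {\it resonance} is a triple $I,J\subset\{0,\ldots,L-1\}$, $S\subset\{0,\ldots,N\}$ with $0<|I|=|J|<L$ and
\begin{equation}\label{eq:res}
\sum_{m\in I}e_m+\sum_{n\in J}(\kappa_n-e_n)-\sum_{i\in S}\theta_i\in\Z.
\end{equation}
Resonances come in complementary pairs. Tsuda's hyperplane carries the resonance $(\{0\},\{0\},\{1,\ldots,N\})$, and his theorem now takes the following sharp form.

\begin{thm}\label{thm:C}
Assume {\rm(G)}, that no two exponents at $\infty$ differ by an integer, and that there is at most one pair of resonances.
\begin{itemize}
\item[\rm(i)] If there is no resonance, then there is no classical solution.
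\item[\rm(ii)] If $L\ge3$, $N\ge2$ and a classical solution exists, then there is a resonance with $|I|=1$ and $|S|=N$. That is, Tsuda's condition holds up to a permutation of the exponents and an integer.
\item[\rm(iii)] If $\kappa_0=\sum_{i=1}^N\theta_i$, then the classical solutions are exactly those in {\rm(\ref{eq:tsuda})}.
\end{itemize}
\end{thm}

\begin{remark}\rm
The family (\ref{eq:tsuda}) extends those of Okamoto--Kimura \cite{ok86} ($L=2$) and Suzuki \cite{suz10} ($N=1$). Mano--Tsuda \cite{mt17} obtained integral formulae for a sequence of its Schlesinger transforms. Dubrovin--Mazzocco \cite{dm07} gave sufficient conditions for a solution of a Schlesinger system to be classical. The converse for $P_{\rm VI}$ is due to Watanabe \cite{wat98}, and Mazzocco \cite{maz02} expected a similar statement for the Garnier system. Finite orbits are related to algebraic deformations in \cite{cou17}; for their classification in rank two see \cite{lt14,lll23}. We do not enumerate the finite orbits when (G) fails; see Remark~\ref{rem:sharp}.

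Several ideas below are borrowed. Reducing non-classicality to the absence of one-dimensional invariant families is the method of Nishioka and Umemura \cite{nis88,ume90}. Cantat--Loray \cite{cl09} used the dynamics of Dehn twists for $P_{\rm VI}$. Our use of fibre powers imitates the construction of canonical bases in model theory, and the averaging in Sect.~\ref{subsec:two} is in the spirit of Vafa's argument \cite{vaf88}.
\end{remark}

Sect.~\ref{sect:lax} recalls the Lax formalism and studies the braid action. In Sect.~\ref{sect:cl} we establish Theorem~\ref{thm:A}. In Sect.~\ref{sect:hg} we classify the finite orbits (Theorem~\ref{thm:fin}) and deduce Theorems~\ref{thm:B} and \ref{thm:C}. The appendix contains the proof of an algebraic statement on traces (Proposition~\ref{prop:tr}).

\section{Lax formalism and braid action}\label{sect:lax}

This section collects the properties of the linear problem and of its monodromy that we shall need.

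\subsection{Lax formalism of $\HH$}

Regard $q^{(i)}=(q_n^{(i)})_{0\le n<L}$ as a row and $p^{(i)}$ as a column, and put $A_i=-p^{(i)}q^{(i)}$ for $0\le i\le N$. Let $A_{N+1}$ be upper triangular with diagonal $(e_n)$ and $A_{N+2}$ lower triangular with diagonal $(\kappa_n-e_n)$, subject to $\sum_{k=0}^{N+2}A_k=0$. Along every solution of $\HH$ the system
\begin{equation}\label{eq:lax}
\dd\Phi=\Big(\sum_{k=0}^{N+1}A_k\,\dd\log(z-u_k)+\Omega\Big)\Phi
\end{equation}
is integrable. Here $\Omega$ is a lower triangular matrix of $1$-forms on $X$, polynomial in $(q,p)$, such that $\Omega+\sum_{i=1}^NA_i\,\dd\log u_i$ is upper triangular. This is \cite[Theorem 3.1]{tsu12} after the gauge transformation by ${\rm diag}(c_n^{(0)})$, whose logarithmic derivative is polynomial in $(q,p)$ by the equation for $A_0$. Integrability is a polynomial identity in $(q,p)$ and the constants, so it needs no genericity.

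Fix a point $x^0$. Put $\zeta=z-u_k$, or $\zeta=1/z$ if $k=N+2$. In the coordinates $(\zeta,x)$ the $\dd x$-part of (\ref{eq:lax}) is holomorphic at $\zeta=0$. Hence
\begin{equation}\label{eq:loc}
\Phi=G_k(\zeta,x)\,\Psi_k(\zeta),
\end{equation}
where $G_k$ is holomorphic and invertible at $\zeta=0$, and $G_k(\zeta,x^0)=1$. Put $Q_k(x)=G_k(0,x)$. Then $Q_{N+1}$ is upper triangular, $Q_{N+2}$ is lower triangular, and
\begin{equation}\label{eq:Q}
A_i(x)=Q_iA_i(x^0)Q_i^{-1},\qquad q^{(i)}(x)\ \text{is proportional to}\ q^{(i)}(x^0)Q_i^{-1}
\end{equation}
for $0\le i\le N$. The second assertion follows from the first if $A_i\ne0$, and in general by continuity in the initial values.

\begin{lemma}\label{lem:loc}
Let $\Psi(\zeta)$ be a fundamental matrix at a simple pole whose residue has rank at most one, and let $R$ be its monodromy. Then ${\rm rank}(R-1)\le1$. If $R\ne1$ and a constant matrix $Z$ commutes with $R$, then $\Psi Z\Psi^{-1}$ is holomorphic at $\zeta=0$.
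\end{lemma}

\pf
Let $A$ be the residue and $-\theta$ its trace. We use Levelt's normal form (see \cite[Sect.~2.1]{dm07}). If $\theta\notin\Z\setminus\{0\}$, we may take $\Psi=\zeta^A$. Then $R-1$ is a nonzero multiple of $A$, and both claims follow.

Otherwise we may take $\Psi=\zeta^\Lambda\zeta^\nu$ with $\Lambda={\rm diag}(-\theta,0,\ldots,0)$. Here $\nu$ is off-diagonal, and is supported in the first row if $\theta<0$ and in the first column if $\theta>0$. Thus $R=1+2\pi\sqrt{-1}\,\nu$. If $\nu\ne0$, then $Z$ commutes with $\nu$ and preserves its image and its kernel. This makes $\zeta^\Lambda Z\zeta^{-\Lambda}$ holomorphic.
\qed

\subsection{Braid moves}

A {\it tuple} is a sequence $\bR=(M;R_1,\ldots,R_\ell)$ of invertible operators on a vector space $V$ with $R_i=1+v_i\phi_i$, where $v_i\in V$ and $\phi_i\in V^*$. We take $v_i=0$ and $\phi_i=0$ if $R_i=1$. Put
\[
t_i=\det R_i=1+\phi_iv_i,\qquad M_s=MR_1\cdots R_s.
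\]
By Lemma~\ref{lem:loc}, a standard system of loops turns $\rho$ into a tuple with $\ell=N+1$, in which $M$ and $M_\ell^{-1}$ are the monodromies at $0$ and $\infty$. Up to conjugation, the action of the mapping classes that fix $0$ and $\infty$ is generated by the {\it moves}
\begin{align*}
\sigma_i&:(R_i,R_{i+1})\mapsto(R_iR_{i+1}R_i^{-1},R_i),\\
\omega&:\bR\mapsto(M;R_2,\ldots,R_\ell,MR_1M^{-1}),
\end{align*}
and $\pi_1(X)$ has finite index among these classes. We say that $\bR$ has {\it finite orbit} if the moves produce only finitely many characters. The following facts will be used freely.
\begin{itemize}
\item By the $\sigma_i^{-1}$, any subsequence of the $R_i$ can be brought to the front unchanged.
\item The map $\eta_s$ that replaces $R_j$ by $M_sR_jM_s^{-1}$ for all $j>s$ is a product of moves. Indeed, one passes these $R_j$ to the front by the $\sigma_i$ and applies $\omega^{\ell-s}$.
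\item The moves of $(M;R_1,R_2)$ and of $(M_1;R_2,\ldots,R_\ell)$ are induced by products of moves of $\bR$.
\end{itemize}

Let $T(\infty)$ be the unipotent upper triangular $\ell\times\ell$ matrix with entries $-\phi_iv_j$ for $i<j$, and define
\begin{equation}\label{eq:T}
T_{ij}(\lambda)=T_{ij}(\infty)-\phi_i(\lambda-M)^{-1}Mv_j.
\end{equation}
Expanding the product gives $R_1\cdots R_\ell=1+\sum v_i\,(T(\infty)^{-1})_{ij}\,\phi_j$, a form of the Killing--Coxeter identity (cf.~\cite{boa05}). Therefore, off the spectrum of $M$,
\begin{equation}\label{eq:det}
\det T(\lambda)=\frac{\det(\lambda-M_\ell)}{\det(\lambda-M)},\qquad
\dim\ker T(\lambda)=\dim\ker(\lambda-M_\ell).
\end{equation}
The principal submatrices of $T$ are the matrices of the corresponding subtuples.

\subsection{Pairs of reflections}

Put $f(\bR)=(\phi_1v_2)(\phi_2v_1)$; it is invariant under $\sigma_1$. Let $c,c'$ be the roots of $(\lambda-t_1)(\lambda-t_2)=f\lambda$. Then
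\[
\det(\lambda-R_1R_2)=(\lambda-c)(\lambda-c')(\lambda-1)^{\dim V-2}.
\]
If $c,c'\ne1$, then $\Pi=\langle v_1,v_2\rangle$ is a plane on which $R_1R_2$ has the eigenvalues $c,c'$, and $V=\Pi\oplus(\ker\phi_1\cap\ker\phi_2)$.

\begin{lemma}\label{lem:split}
Suppose that $\sigma_1^{2m}$ fixes the character of $\bR$ for some $m\ge1$.
\begin{itemize}
\item[\rm(i)] $f(\bR)$ lies in a finite set that depends only on $m$, the $t_i$, and the eigenvalues of $M$ and $M_\ell$.
\item[\rm(ii)] If $\bR$ is irreducible, $t_1,t_2\ne1$, and $t_1/t_2$ is not a root of unity, then $\phi_1v_2=0$ if and only if $\phi_2v_1=0$.
\end{itemize}
\end{lemma}

\pf
We may take $\bR$ semisimple. In both parts we may also assume that $c,c'\ne1$, that $c^m\ne c'^m$, and that $\phi_1v_2$ and $\phi_2v_1$ are not both zero.

The move $\sigma_1^2$ conjugates $R_1$ and $R_2$ by $R_1R_2$. Hence $(R_1R_2)^m=ZZ'$, where $Z$ commutes with $M,R_1R_2,R_3,\ldots,R_\ell$ and $Z'$ commutes with $R_1,R_2$. For $i=1,2$ the operator $Z'$ multiplies $v_i$ and $\phi_i$ by a common scalar. The two scalars agree by our last assumption, so $Z'$ is scalar on $\Pi$. Consequently some eigenspace $U$ of $Z$ contains the $c$-eigenline of $R_1R_2$ and not the $c'$-eigenline.

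Now $\det M_\ell|_U=c\,\det M|_U\prod_{j\ge3}\det R_j|_U$, which gives (i). For (ii), suppose that $\phi_2v_1=0$. Then $v_1$ is an eigenvector of $R_1R_2$, say for $c$. Since $v_1\in U$, the subspace $U$ is stable under $R_1$, and hence under the whole tuple. This contradicts irreducibility. If $\phi_1v_2=0$, use $v_2$ instead.
\qed

\medskip
The values of $f$ along the orbit detect every variation of the character.

\begin{prop}\label{prop:tr}
Let $\bR$ be a tuple over a field ${\mathbb K}\supset\C$ such that the $t_i$ and the eigenvalues of $M$ and $M_\ell$ lie in $\C$. If $f(\bR')\in\C$ for every $\bR'$ obtained from $\bR$ by moves, then the character of $\bR$ takes its values in $\C$.
\end{prop}

The proof is deferred to the appendix.

\section{Classical solutions and finite orbits}\label{sect:cl}

In Theorem~\ref{thm:A} the implication (ii)$\Rightarrow$(i) is immediate. We first prove (iii)$\Rightarrow$(ii) and then (i)$\Rightarrow$(iii). Throughout, ${\cal S}=\{(z,x)\in\C\times X\mid z\ne u_0,\ldots,u_{N+1}\}$.

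\subsection{Pfaffian system attached to a finite orbit}

Assume (iii). Let $\pi$ be the fundamental group of a fibre of ${\cal S}\to X$. This fibration has a continuous section, so $\pi_1({\cal S})=\pi\rtimes\pi_1(X)$.

Let ${\mathfrak a}\subset\C[\pi]$ be the common annihilator of the finitely many semisimple representations in the orbit. The ideal ${\mathfrak a}^L$ is stable under $\pi_1(X)$ and annihilates $\rho$. It has finite codimension, since $\C[\pi]$ is finitely generated. Thus $(\C[\pi]/{\mathfrak a}^L)^{\oplus L}$ is a finite-dimensional representation $\varrho$ of $\pi_1({\cal S})$, and there is a surjective matrix $J$ with $J\varrho=\rho J$ on $\pi$.

By Deligne's theorem \cite[II.5.9]{del70}, $\varrho$ is the monodromy of an algebraic connection on ${\cal S}$ with regular singularities. Trivialize it over the principal ideal domain $\C(x)[z,\prod_{k\le N+1}(z-u_k)^{-1}]$, and let $Y$ be a fundamental matrix. At $u_k$ write $Y=Y_k(\zeta,x)\zeta^{\Lambda_k}$, where $\exp(2\pi\sqrt{-1}\Lambda_k)$ is the local monodromy and the eigenvalues of $\Lambda_k$ have real parts in $[0,1)$.

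In a rational frame of the canonical logarithmic extension, $Y_k$ is holomorphic and invertible at $\zeta=0$. Its value there solves a linear Pfaffian system over $\C(x)$, and the Frobenius recursion gives its other coefficients rationally. Let ${\cal N}$ be the field generated over $\C(x)$ by a fundamental matrix of the direct sum of these $N+3$ systems. All Laurent coefficients of the $Y_k$ lie in ${\cal N}$. We show that $(q,p)$ does too.

The matrix $\Phi JY^{-1}$ is single-valued and of moderate growth in $z$. So it is rational in $z$, with poles of bounded order at the $u_k$ only. Consider the rows $g$ that are rational in $z$ with the same bounds and meromorphic in $x$, and impose the conditions
\[
gY=\varphi J\ \text{ for some row }\varphi,\qquad \varphi\Psi_k^{-1}\ \text{ is holomorphic at $u_k$ for all $k$}.
\]
By (\ref{eq:loc}) and Liouville's theorem, they say that $\varphi\Phi^{-1}$ is independent of $z$. On the other hand $\Psi_k$ is independent of $x$. Expanding in powers of $\zeta$ and $\log\zeta$ therefore turns the conditions into linear equations over ${\cal N}$ for the coefficients of $g$. A basis of solutions over ${\cal N}$ yields an invertible matrix $h(x)$ such that every $hQ_k$ has entries in ${\cal N}$. The same then holds for all $Q_k^{-1}Q_l$.

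Apply the Gauss decomposition to $Q_{N+2}^{-1}Q_{N+1}$. By its uniqueness there is a diagonal matrix $D$ such that $DQ_{N+2}$, and hence every $DQ_k$, is defined over ${\cal N}$. Since $q^{(0)}=(1,\ldots,1)$, (\ref{eq:Q}) with $i=0$ shows that the ratios of the entries of $D$ lie in ${\cal N}$. So each $Q_k$ is defined over ${\cal N}$ up to a scalar. Finally (\ref{eq:Q}) and $q_0^{(i)}=1$ show that $q^{(i)}$ and $A_i$ are defined over ${\cal N}$, and $-p^{(i)}$ is the first column of $A_i$. This proves (ii).

\subsection{Invariant families of solutions}

Write $s=(z_*,x)$ for a point of ${\cal S}$. Put $\Theta(z)=\Phi(z_*)^{-1}\Phi(z)$ and $B_k=\Phi(z_*)^{-1}A_k\Phi(z_*)$. Then
\begin{equation}\label{eq:sch}
\dd\Theta=\sum_{k=0}^{N+1}B_k\,\dd\log\frac{z-u_k}{z_*-u_k}\cdot\Theta,\qquad\Theta(z_*)=1.
\end{equation}
In the coordinate $1/(z-z_*)$, the integrability condition of (\ref{eq:sch}) is the usual Schlesinger system for $B=(B_k)$. It is given by commuting regular vector fields on ${\cal S}\times{\cal A}$, where ${\cal A}={\mathfrak{gl}}_L^{N+2}$. All its solutions continue meromorphically to the universal covering of ${\cal S}$ \cite{mal83}. The factorization (\ref{eq:loc}) holds for $\Theta$ as well.

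Fix $s$ and a standard system of loops based at $z_*$. The move $\sigma_1^2$ is realized by a loop $\tau$ in ${\cal S}$, along which one pole turns around another inside a disc that contains neither $z_*$ nor a third pole.

\begin{lemma}\label{lem:per}
Let $B\in{\cal A}$ satisfy ${\rm rank}\,B_i\le1$ for $i\le N$. Suppose that its tuple has $c,c'\ne1$, $c\ne c'$ and $c^m=c'^m$. Then the solution through $(s,B)$ is unchanged by continuation along $\tau^m$.
\end{lemma}

\pf
The operator $(R_1R_2)^m$ is scalar on $\Pi$ and trivial on $\ker\phi_1\cap\ker\phi_2$. So it commutes with $R_1$ and $R_2$, and neither of these equals $1$.

Let $\tilde\Theta$ belong to the continued solution, at a point near $s$ where that solution is finite. The factorization (\ref{eq:loc}) persists during the continuation, provided the paths from $z_*$ to the poles are dragged along. In the end two paths have been wound $m$ times around the disc, and the others are unchanged. Along the original paths we therefore have $\tilde\Theta=\tilde G_k\Psi_kZ_k$. Here $Z_k$ is a product of powers of $R_i$ and $(R_1R_2)^m$ at the pole of $R_i$ ($i=1,2$), and $Z_k=1$ at the other poles. By Lemma~\ref{lem:loc}, $\tilde\Theta\Theta^{-1}$ is single-valued and holomorphic on ${\mathbb P}^1$. Hence it equals $1$.
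\qed

\medskip
By a {\it differential field} we now mean a finitely generated extension of $\C({\cal S})$ with commuting extensions of the partial derivatives; new constants are allowed. Fix a solution $B$ coming from $\HH$, and let $K\subset K'$ be differential fields with $B\in{\cal A}(K')$. Choose smooth irreducible models $W'\to W\to{\cal S}$, with smooth maps, on which $B$ and the derivations are regular. The traces of the monodromy are multivalued holomorphic functions on $W'$. Let $r(K'/K)$ be their generic rank along the fibres of $W'\to W$.

This number does not depend on the models. It is unchanged by enlarging $K'$ and by a dominant base change of $W$. For an intermediate differential field $K''$ we have
\begin{equation}\label{eq:rk}
r(K'/K'')\le r(K'/K)\le r(K'/K'')+{\rm tr.deg}(K''/K).
\end{equation}

\begin{prop}\label{prop:key}
The rank $r(K'/K)$ is never equal to one.
\end{prop}

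\pf
Suppose that it is. Replacing $K$ by its algebraic closure in $K'$ and shrinking the models, we make the fibres $W'_w$ irreducible. Let $\Sigma_w\subset{\cal A}$ be the Zariski closure of $B(W'_w)$, and let $\delta$ be its dimension for general $w$.

Let $\Xi_k\subset{\cal S}\times{\cal A}^k$ be the Zariski closure of the image of the $k$-th fibre power of $W'$ over $W$. It is irreducible. It is invariant under the diagonal Schlesinger flow, because the derivations lift to the fibre power. Since $\dim\Xi_k\le\dim W+k\delta$, there is a $k\ge1$ with $\dim\Xi_{k+1}\le\dim\Xi_k+\delta$. The fibres of $\Xi_{k+1}\to\Xi_k$ then have dimension at most $\delta$ over a dense Zariski open set $\Xi^\circ$. Fix a general $w$, lying over $s\in{\cal S}$, and write $\Sigma=\Sigma_w$. Then $\{s\}\times\Sigma^k$ meets $\Xi^\circ$, and the traces have generic rank one on $\Sigma$.

Apply Proposition~\ref{prop:tr} over the field of meromorphic functions on the smooth locus $\Sigma^{\rm reg}$. It shows that $f$ is nonconstant on $\Sigma$ for a suitable system of loops. Consider the segment
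\[
f=-t_1-t_2+2\sqrt{t_1t_2}\,\cos\vartheta\qquad(0<\vartheta<\pi),
\]
on which $c/c'=e^{\pm2\sqrt{-1}\vartheta}$. The complement of a closed subsegment in ${\mathbb P}^1$ is conformally a disc, and a bounded holomorphic function on the algebraic variety $\Sigma^{\rm reg}$ is constant. So $f$ attains a value in the segment.

Call a point of $\Sigma^{\rm reg}$ {\it periodic} if $f$ lies in the segment, $\vartheta\in\pi{\mathbb Q}$, and $c,c'\ne1$. Since $f$ is an open map, the periodic points fill infinitely many level hypersurfaces that accumulate at a point of $\Sigma^{\rm reg}$. Hence they lie in no proper closed analytic subset.

We can therefore choose periodic points $B^1,\ldots,B^k$ with $(s,B^1,\ldots,B^k)\in\Xi^\circ$. The fibre of $\Xi_{k+1}$ over this point has $\Sigma$ as an irreducible component. Choose a periodic point $B^0\in\Sigma$ that lies on no other component and at which $\dd f\ne0$. By Lemma~\ref{lem:per}, some power $\tau^m$ fixes the solutions through $B^0,\ldots,B^k$. Represent it by a loop that avoids their poles. The holonomy along this loop preserves $\Xi_{k+1}$, and hence the germ $(\Sigma,B^0)$. It also preserves $f$.

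On this germ every trace is a function of $f$, because the rank is one. So $\sigma_1^{2m}$ fixes the character of every point of $\Sigma$ near $B^0$. By Lemma~\ref{lem:split}(i), $f$ takes only finitely many values there. This contradicts $\dd f\ne0$.
\qed

\subsection{Verification of Theorem~\ref{thm:A}}

Assume (i). Adjoin $z_*$ to every field of the tower, and add a last step of kind (B) generated by $\Phi(z_*)$. We obtain a tower $\C({\cal S})=K_0\subset\cdots\subset K_m$ with $B\in{\cal A}(K_m)$. Clearly $r(K_m/K_m)=0$. We claim that $r(K_m/K_j)=0$ implies $r(K_m/K_{j-1})=0$.

For a step of kind (A) this follows from (\ref{eq:rk}) and Proposition~\ref{prop:key}. For a step $K_j=K_{j-1}(g)$ of kind (B), take a second copy $K^*=K_{j-1}(g^*)$ of $K_j$. Let $K'$ be the fraction field of $K^*\otimes_{K_{j-1}}K_m$ modulo a minimal prime. This is a differential field, and $r(K'/K^*)=r(K_m/K_{j-1})$ by base change.

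The points $g$ and $g^*$ have the same logarithmic derivatives, so the coordinates of $(g^*)^{-1}g$ are constants of $K'$. Adjoin them to $K^*$ one at a time. This gives a chain of differential fields with steps of transcendence degree at most one. The last field contains $K_j$, so the rank of $K'$ over it is zero. Descending the chain by (\ref{eq:rk}) and Proposition~\ref{prop:key}, we get $r(K'/K^*)=0$. This proves the claim.

Thus $r(K_m/K_0)=0$. On a model $W'$ of $K_m$, the traces are locally constant along the fibres over ${\cal S}$ and, by isomonodromy, along the flow. So they are locally constant on $W'$, and the image of $\pi_1(W')$ in $\pi_1(X)$ fixes the character of $\rho$. This image has finite index, because $W'\to X$ is dominant. Hence (iii) holds.
\qed

\section{Hypergeometric solutions of $\HH$}\label{sect:hg}

We now determine the finite orbits under (G). The main work concerns tuples with two reflections.

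\begin{thm}\label{thm:fin}
Let $\bR$ be an irreducible complex tuple with $\ell\ge2$ and finite orbit. Suppose that, for all $i\ne j$, the eigenvalues of $M$ (listed with multiplicity) together with $t_i,t_j$ are multiplicatively independent. Then either $\dim V=1$, or $\dim V=\ell=2$ and $M_2$ is scalar.
\end{thm}

\subsection{Two reflections}\label{subsec:two}

\begin{prop}\label{prop:two}
Under the hypotheses of Theorem~\ref{thm:fin}, let $T$ be the matrix {\rm(\ref{eq:T})} of $(M;R_1,R_2)$. Either $T_{12}=T_{21}=0$, or $T_{12}T_{21}\ne0$ and one of the following holds, with $\{i,j\}=\{1,2\}$:
\begin{itemize}
\item[\rm(a)] $T$ has one pole $a$, and $T_{ii}=(\lambda-at_i)/(\lambda-a)$;
\item[\rm(b)] $T$ has two poles $a,a'$, it vanishes at a point $b$ with $b^2=aa't_1t_2$, and
\[
T_{ii}=\frac{(\lambda-b)(\lambda-b/t_j)}{(\lambda-a)(\lambda-a')}.
\]
\end{itemize}
\end{prop}

\pf
{\it Step 1: the moves.} Put $\xi=\phi_1v_2$ and $\xi'=\phi_2v_1$, so that
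\[
T(\infty)=\begin{pmatrix}1&-\xi\\0&1\end{pmatrix},\qquad T(0)=\begin{pmatrix}t_1&0\\\xi'&t_2\end{pmatrix}.
\]
Write $P=hT$, where $h$ is the quotient of monic polynomials that makes the entries of $P$ polynomials without a common zero. Let $d=\deg h$. Then $P_{11},P_{22}$ are monic of degree $d$, $\deg P_{12}\le d$ and $\deg P_{21}<d$. The polynomial $\Delta=\det P$ is monic of degree $2d$, and
\begin{equation}\label{eq:zero}
P_{ii}(0)=t_ih(0),\qquad\Delta(0)=t_1t_2h(0)^2\ne0.
\end{equation}
At each root $r$ of $\Delta$ the kernel of $P(r)$ is a line. By (\ref{eq:T}), the moves $\sigma=\sigma_1$ and $\omega$ act as
\[
\sigma P=\begin{pmatrix}-\xi'/t_1&1\\1&0\end{pmatrix}PK_\sigma,\quad \omega P=K_\omega^{-1}PK_\omega,\qquad
K_\sigma=\begin{pmatrix}\xi&1\\1&0\end{pmatrix},\quad K_\omega=\begin{pmatrix}0&\lambda\\1&0\end{pmatrix}.
\]
They preserve $h$ and $\Delta$, they exchange $t_1$ and $t_2$, and $\omega^2P=P$. The map $\eta=\omega\sigma$ fixes $P_{11}$ and sends
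\begin{equation}\label{eq:eta}
P_{12}\mapsto\lambda(P_{12}+\xi P_{11}),\qquad P_{21}\mapsto\lambda^{-1}(P_{21}-\xi'P_{11}/t_1).
\end{equation}

Let $O$ be the orbit of $P$ modulo conjugation by constant diagonal matrices. It is finite. By Lemma~\ref{lem:split}(ii), each member has either $\xi\xi'\ne0$, in which case we call it {\it linked}, or $\xi=\xi'=0$. Suppose that $P$ is not diagonal. On an unlinked member $\eta$ multiplies $P_{12}$ by $\lambda$ and divides $P_{21}$ by $\lambda$. So iteration reaches a linked member, and $P_{12}P_{21}\ne0$ throughout $O$. In particular $d\ge1$.

The poles of $T$ are simple, with residues of rank one, so they are roots of $\Delta$. If $d=1$, then $h=\lambda-a$ or $h=(\lambda-a)(\lambda-a')/(\lambda-b)$, and (\ref{eq:zero}) gives (a) or (b). We assume $d\ge2$ and seek a contradiction.

\medskip
{\it Step 2: common factors.} For $P\in O$, some power $\eta^m$ multiplies $P_{12}$ and $P_{21}$ by constants $\alpha^m$ and $\alpha^{-m}$. Up to roots of unity, $\alpha$ depends only on the $\eta$-cycle of $P$. By (\ref{eq:eta}), $P_{11}$ divides $(\lambda^m-\alpha^m)P_{12}$ and $(\lambda^m-\alpha^m)P_{21}$.

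Let $g_1(P)$ be the monic factor of $P_{11}$ made of all roots $r$ for which $r/\alpha$ is not a root of unity. Put $g_2(P)=g_1(\omega P)$ and $k_i=\deg g_i$. Then $g_i$ divides the $i$-th row and the $i$-th column of $P$. At a root $r$ of $g_i$ the kernel of $P(r)$ is the $i$-th coordinate axis, and the other diagonal entry is nonzero. So $r$ has the same multiplicity in $g_i$ as in $\Delta$, and $g_1,g_2$ are coprime. Thus
\begin{equation}\label{eq:k}
k_1+k_2\le\deg P_{21}<d,\qquad g_2(\sigma P)=g_1(\eta P)=g_1(P).
\end{equation}

If $P$ is unlinked, then $\sigma^2P=P$. If $P$ is linked, put
\[
\tilde P=T(\infty)^{-1}P,\qquad\Gamma=T(\infty)^{-1}T(0)=\begin{pmatrix}t_1+\xi\xi'&t_2\xi\\\xi'&t_2\end{pmatrix}.
\]
The move $\sigma^2$, followed by conjugation by ${\rm diag}(t_1,t_2)$, has the right-hand factor $\Gamma$. It preserves $\xi,\xi'$ and sends $\tilde P$ to $\Gamma^{-1}\tilde P\Gamma$. As $\xi\ne0$ and $O$ is finite, a power of $\Gamma$ commutes with $\tilde P$.

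Call a linked $P$ {\it split} if the ratio $c/c'$ of the eigenvalues of $\Gamma$ is not a root of unity. This property is constant on $\sigma$-cycles. For a split $P$ we have $\tilde P={\rm diag}(s_1,s_2)$ in an eigenbasis of $\Gamma$. Here $s_1,s_2$ are coprime and monic of degree $d$, and $s_1(0)/s_2(0)=c/c'$. No coordinate axis is an eigenline of $\Gamma$, so $k_1=k_2=0$.

\medskip
{\it Step 3: an averaged identity.} List the $2d$ roots $r$ of $\Delta$ with multiplicity. Let ${\cal Y}\subset{\mathbb R}^{2d}$ consist of the vectors $y_r=w(r)$, where $w:\C^\times\to{\mathbb R}$ is a group homomorphism with $w(t_1)=w(t_2)$ and $\sum y_r=0$. We claim that
\begin{equation}\label{eq:dim}
\dim{\cal Y}\ge d.
\end{equation}
By hypothesis, $w$ can be prescribed freely at the poles of $T$ and at $t_1,t_2$. If there are more than $d$ poles, the claim follows at once. Otherwise $h=\prod(\lambda-a)$ with exactly $d$ poles $a$. Then we prescribe the $w(a)$ freely and put $w(t_i)=-\sum w(a)$, which gives $\sum y_r=0$ by (\ref{eq:zero}).

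Fix such a $w$ and a root $r$. Choose a representative of each $P\in O$ and a vector $\epsilon(P)$ spanning $\ker P(r)$. For a word $\beta$ in $\sigma$ and $\omega$, the representative of $\beta P$ has the form $K'PK$. Here $K$ is the product of the successive matrices $K_\sigma$, $K_\omega$ and of a constant diagonal matrix, which is unique up to a scalar. Define
\[
K(r)\,\epsilon(\beta P)=\mu\,\epsilon(P),\qquad\chi(\beta,P)=w(\mu)-\tfrac12w(\det K(r)).
\]
Then $\chi(\beta'\beta,P)=\chi(\beta',\beta P)+\chi(\beta,P)$, and $\chi(\omega^2,P)=0$ because $K_\omega^2$ is scalar. Summing over $O$ gives
\begin{equation}\label{eq:avg}
\sum_{P\in O}\chi(\eta,P)=\sum_{P\in O}\chi(\sigma,P).
\end{equation}

We evaluate both sides cycle by cycle. For $\eta^m$ as in Step 2, $K$ is upper triangular with diagonal $(1,(\lambda/\alpha)^m)$. If $g_1(r)=0$, then $\mu=1$. If $P_{11}(r)\ne0$, then $\mu=(r/\alpha)^m$. In the remaining case $r/\alpha$ and $\mu$ are roots of unity. So the mean of $\chi(\eta,\cdot)$ on the cycle is $-\frac12(y_r-w(\alpha))$ if $g_1(r)=0$, and $\frac12(y_r-w(\alpha))$ otherwise. Moreover $w(P_{11}(0))=0$ by (\ref{eq:zero}), whence
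\[
(d-k_1)\,w(\alpha)=-\sum_{g_1(r)=0}y_r.
\]

On a $\sigma$-cycle that is not split, the mean of $\chi(\sigma,\cdot)$ is zero. On a split cycle put $\varepsilon_r=1$ at the roots of $s_1$ and $\varepsilon_r=-1$ at those of $s_2$. The mean is then $\frac14\varepsilon_rw(c/c')=\frac14\varepsilon_r\langle\varepsilon,y\rangle$. Multiply (\ref{eq:avg}) by $2y_r$ and sum over $r$. For all $y\in{\cal Y}$ we obtain
\[
|O|\,\|y\|^2=2\sum_{P\in O}\Big\{\sum_{g_1(r)=0}y_r^2+\frac1{d-k_1}\Big(\sum_{g_1(r)=0}y_r\Big)^2\Big\}+\frac12\sum_{P\ {\rm split}}\langle\varepsilon,y\rangle^2.
\]

Take the trace of these quadratic forms on ${\cal Y}$. Those on the right are nonnegative, so their traces can only increase on passing to the hyperplane $\sum y_r=0$. On that hyperplane $\langle a,y\rangle^2$ has trace $\|a\|^2-(\sum a_r)^2/2d$. So the form in braces has trace $k_1+k_1/(2(d-k_1))$, and $\frac12\langle\varepsilon,y\rangle^2$ has trace $d$. Since $\omega$ exchanges $k_1$ and $k_2$, (\ref{eq:dim}) yields
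\begin{equation}\label{eq:ineq}
0\le\sum_{P\in O}\Big\{\frac{k_1}{2(d-k_1)}+\frac{k_2}{2(d-k_2)}-(d-k_1-k_2)\Big\}+d\cdot\#\{P\ \text{split}\}.
\end{equation}

\medskip
{\it Step 4: the opposite inequality.} Partition $O$ into strings $P,\eta^{-1}P,\ldots,\eta^{1-m}P$ in which only $P$ is linked. The numbers $k_1,k_2$ are constant on a string. Indeed, for an unlinked $P'$ we have $g_2(\eta P')=g_1(\sigma P')=g_2(\sigma^2P')=g_2(P')$. The last member of the string has the entry $\lambda^{m-1}P_{21}$, so $m\le d-k_1-k_2$ by (\ref{eq:k}).

Let ${\rm ex}(P)$ be the contribution of the string to the right side of (\ref{eq:ineq}). If $P$ is split, then ${\rm ex}(P)=d(1-m)\le0$. Otherwise $1\le m\le d-k_i$ gives
\begin{equation}\label{eq:ex}
{\rm ex}(P)\le\tfrac32(k_1+k_2)-d,
\end{equation}
with equality only if $m=1$ and $k_1,k_2\in\{0,d-1\}$.

For a linked $P$, the polynomials $g_2(P)$, $g_1(P)$ and $g_1(\sigma P)$ are pairwise coprime. Indeed, at their roots $\ker P$ is spanned by $(0,1)$, $(1,0)$ and $(\xi,1)$, respectively. The third polynomial divides $\xi P_{11}+P_{12}$ and $t_1P_{21}-\xi'P_{11}$. Hence all three divide $\xi'P_{12}+t_1\xi P_{21}$, which has degree exactly $d$. Therefore
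\begin{equation}\label{eq:three}
k_1(\sigma^{-1}P)+k_1(P)+k_1(\sigma P)\le d.
\end{equation}
By (\ref{eq:ex}) and (\ref{eq:three}), the sum of ${\rm ex}$ over each linked $\sigma$-cycle is at most zero. In view of (\ref{eq:ineq}), all these sums vanish.

On a linked cycle that is not split, (\ref{eq:three}) would then always be an equality with terms in $\{0,d-1\}$. This forces $d=2$ and the periodic pattern $1,1,0$, which violates $k_1+k_2<d$. So every linked member is split and has $m=1$; that is, every member of $O$ is split.

The entries of a split matrix lie in $\langle s_1,s_2\rangle$. This space equals $\langle P_{11},P_{22}\rangle$, because $t_1\ne t_2$. Applying this to $P$ and to $\omega P$, we find that the space has the basis $P_{21},\lambda P_{21}$. So $P_{21}$ divides every entry of $P$ and is constant. Hence $d=1$, a contradiction.
\qed

\subsection{Verification of Theorem~\ref{thm:fin}}

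Now let $T$ be the full $\ell\times\ell$ matrix. Proposition~\ref{prop:two} applies to each of its principal $2\times2$ submatrices. Join $i$ and $j$ by an edge if $T_{ij}\ne0$; this relation is symmetric. The graph is connected. Otherwise the vectors $M^kv_i$, with $i$ in one component, would span an invariant subspace killed by the remaining $\phi_j$.

Suppose that an edge $\{i,j\}$ is of kind (b). By independence there is no cancellation in $T_{ii}$, so $T_{ii}$ determines $t_j^{\pm1}$. Hence $i$ has no other neighbour, and likewise for $j$. Thus $\ell=2$. Every eigenvalue of $M$ is a pole of $T$. Otherwise its eigenvector would be killed by $\phi_1,\phi_2$, or its left eigenvector would kill $v_1,v_2$, contrary to irreducibility. So $\dim V=2$, and $T(b)=0$ gives $M_2=b$ by (\ref{eq:det}).

Suppose next that all edges are of kind (a). They then share one pole $a$. The eigenvalues of $M_1$ are those of $M$ with $a$ replaced by $at_1$, and no ratio of two of them is a root of unity. Since some $\eta_1^m$ fixes the class of $\bR$, we have $M_1^m=ZZ'$, where $Z$ commutes with $M_1,R_2,\ldots,R_\ell$ and $Z'$ commutes with $M,R_1$. Both are diagonal in an eigenbasis of $M_1$.

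Consider the basis vectors that occur in $v_1$ or are not killed by $\phi_1$. On them $Z'$ has a single eigenvalue, so $Z$ has pairwise distinct eigenvalues. If one of them were killed by $\phi_1$, its $Z$-eigenspace would lie in $\ker\phi_1$ and would be invariant under $\bR$. Hence every basis vector that occurs in $v_1$ gives a pole of
\[
\frac{\lambda-a}{\lambda-at_1}=\frac{\det(\lambda-M)}{\det(\lambda-M_1)}=1+t_1^{-1}\phi_1(\lambda-M_1)^{-1}M_1v_1.
\]
Therefore $M_1v_1=at_1v_1$, that is, $Mv_1=av_1$. The same argument applies to every $v_i$. So the $a$-eigenline of $M$ is invariant, and $\dim V=1$.
\qed

\subsection{Verification of Theorems~\ref{thm:B} and \ref{thm:C}}

Assume (G). The semisimplification of $\rho$ has a finite orbit if and only if each composition factor has. Each $R_i$ acts nontrivially on exactly one factor. In a given factor, discard the trivial $R_i$ and multiply $M$ by a generic scalar. The independence hypothesis of Theorem~\ref{thm:fin} then holds. So a factor with finite orbit is of type (I), (II) or (III).

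Conversely, these types have finite orbits. This is clear for (I) and (II). For (III), the character of a pair of $2\times2$ matrices is determined by their eigenvalues and those of their product. Theorem~\ref{thm:B} now follows from Theorem~\ref{thm:A}.

In Theorem~\ref{thm:C} the hypothesis at $\infty$ excludes type (III). Since $\rho$ itself is of neither type (I) nor (II), a classical solution has reducible monodromy. Taking determinants, each factor gives a resonance, which proves (i). As there is at most one pair of resonances, there are exactly two factors. If $N\ge2$, one of them is ramified at two or more of $u_0,\ldots,u_N$, and so has rank one. If also $L\ge3$, the other is of type (II). This proves (ii).

For (iii), take a classical solution and a proper nonzero invariant subspace of $\rho$. It spans a subbundle of the trivial bundle on ${\mathbb P}^1$ that is stable under the connection. Up to sign, the degree of this subbundle is the sum of its exponents, which is of the form (\ref{eq:res}). For our only pair of resonances this sum is zero. A subbundle of degree zero in a trivial bundle is constant. So the $A_k$ have a common right or left eigenvector, with the eigenvalues
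\[
0,\ -\theta_1,\ \ldots,\ -\theta_N,\ e_0,\ \kappa_0-e_0\qquad(k=0,1,\ldots,N+2).
\]

A right eigenvector must be ${}^{\rm T}(1,0,\ldots,0)$, by the shape of $A_{N+1}$. Then $p^{(0)}=0$, which contradicts $q^{(0)}p^{(0)}=\theta_0\ne0$. A left eigenvector must be $(1,0,\ldots,0)$, by the shape of $A_{N+2}$. Then $p_0^{(i)}q^{(i)}=(\theta_i,0,\ldots,0)$ for $i\ge1$, so that $q_n^{(i)}=0$ for all $i,n\ge1$.

Since $\theta_i\ne0$, the solutions (\ref{eq:tsuda}) attain every initial value of this form. So our solution is one of them. Conversely, they are all classical.
\qed

\begin{remark}\rm\label{rem:sharp}
The independence in Theorem~\ref{thm:fin} cannot be dropped. Take $\dim V=2$, an antidiagonal $M$, and diagonal $R_i$ with generic $t_i$. This tuple is irreducible, and the moves only permute the diagonal entries of the $R_i$. So its orbit is finite for every $\ell$, although only the relation $e_1-e_0\in\frac12+\Z$ violates (G). Compare the algebraic solutions of \cite{tsu14}. When (G) fails, Theorem~\ref{thm:A} still reduces the search for classical solutions to that for irreducible finite orbits.
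\end{remark}

\appendix
\section{Verification of Proposition~\ref{prop:tr}}

We may take ${\mathbb K}$ algebraically closed. We first show that the eigenvalues of $M_1$ lie in $\C$ for every tuple in the orbit. If not, there is a non-archimedean absolute value on ${\mathbb K}$, trivial on $\C$, for which some $M_1$ has spectral radius $\varrho>1$. Among such tuples choose one with the least number $n$ of eigenvalues of maximal modulus, counted with multiplicity. Let $V_+$ be the sum of their generalized eigenspaces. Let $V_-$ be the corresponding sum for the eigenvalues of modulus less than $1$.

\medskip
{\it Step 1. After moves that fix $M$ and $R_1$, some $R_j=1+v\phi$ with $j\ge2$ is such that $\phi|_{V_+}\ne0$ and $v$ has a nonzero component in $V_-$.}

Call $R_j$ ($j\ge2$) active if $\phi_j|_{V_+}\ne0$. Make the number of active operators maximal, and arrange them as $R_2,\ldots,R_s$. We claim that $\phi_jM_s^kv_i=0$ for $2\le i\le s<j$ and all $k$.

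Otherwise, after applying $\eta_s^{-k}$ and reordering, $\phi_{s+1}v_i\ne0$ for some $2\le i\le s$; take the largest such $i$. By maximality $R_{s+1}$ is still inactive. The moves $\sigma_s,\ldots,\sigma_i$, applied in this order, keep the operators $R_2,\ldots,R_s$. They replace $\phi_{s+1}$ by $\phi_{s+1}-t_i^{-1}(\phi_{s+1}v_i)\phi_i$, which does not vanish on $V_+$. This contradicts maximality.

The span of the $M_s^kv_i$ ($2\le i\le s$) is the smallest $M_1$-stable subspace containing $v_2,\ldots,v_s$. By the claim, its sum $U$ with $V_+$ is stable under $M_1,R_2,\ldots,R_\ell$. Thus $\det M_1|_U=\det M_\ell|_U/(t_2\cdots t_s)$ has modulus one. So $U\cap V_-\ne0$, and one of $v_2,\ldots,v_s$ has a nonzero component in $V_-$.

\medskip
{\it Step 2. Descent on $n$.}

The operator $R^{(k)}=M_1^{-k}(1+v\phi)M_1^k$ occurs together with $R_1$ in a tuple of the orbit. Put $a_k=\phi M_1^kv_1$ and $b_k=\phi_1M_1^{-k}v$. By hypothesis $a_kb_k\in\C$, so $|a_kb_k|\le1$.

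An eigenvector of $M_1$ killed by $\phi_1$, or a left eigenvector killing $v_1$, is also one of $M$, and its eigenvalue has modulus one. Hence the $V_+$-component of $v_1$ generates $V_+$ under $M_1$, and $\phi_1$ kills no nonzero $M_1$-stable subspace of $V_-$.

The contribution of $V_+$ to $a_k$ is thus a nonzero recurrent sequence of order at most $n$, all of whose roots have modulus $\varrho$. After rescaling, its companion matrix preserves the maximum norm. Therefore $\max_{0\le j<n}|a_{k+j}|\asymp\varrho^k$ as $k\to+\infty$. Similarly there is a $\varrho'>1$ with $|b_k|=O(\varrho'^k)$, and with $|b_k|\asymp\varrho'^k$ for $k$ in an infinite set. From now on let $k$ run through this set. Then $a_k\to0$, so $n\ge2$ and $\max_{1\le j<n}|a_{k+j}|\asymp\varrho^k$.

Let $\nu=\dim V$. We have $M=M_1-t_1^{-1}M_1v_1\phi_1$, and the formulae for rank one perturbations give
\[
\det(\lambda-MR^{(k)})=g_0(\lambda)+g_1(\lambda)\sum_{j\ge1}a_{k+j}\lambda^{-j}\sum_{j\ge0}b_{k-j}\lambda^{-j}.
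\]
Here $g_0$ and $g_1=t_1^{-1}\lambda^\nu+\cdots$ are Laurent series in $1/\lambda$ that do not depend on $k$. The last sum, divided by $b_k$, starts with $1$, and each of its coefficients is bounded in $k$. The same is then true of its inverse.

Put $\Lambda=(\varrho\varrho')^k$. It follows that all coefficients of the determinant are $O(\Lambda)$, and that for some $1\le j<n$ the coefficient of $\lambda^{\nu-j}$ has modulus $\asymp\Lambda$. So the spectral radius of $MR^{(k)}$ is at least a constant times $\Lambda^{1/(n-1)}$, whereas the product of its eigenvalues of modulus greater than $1$ is $O(\Lambda)$. For large $k$, fewer than $n$ of its eigenvalues have maximal modulus. Bringing $R^{(k)}$ to the front contradicts the choice of $n$.

\medskip
{\it Step 3. From eigenvalues to traces.}

We now know that the eigenvalues of $M_1$ are complex numbers throughout the orbit. So $(M_1;R_2,\ldots,R_\ell)$ again satisfies the hypotheses. By induction, $MR_{i_1}\cdots R_{i_s}$ has complex eigenvalues whenever $i_1<\cdots<i_s$. By (\ref{eq:det}), all principal minors of $T$ lie in $\C(\lambda)$.

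The cycle products $T_{i_1i_2}T_{i_2i_3}\cdots T_{i_si_1}$ of a matrix, with distinct indices, are integral over the $\C$-algebra generated by its principal minors (cf.~\cite{ls09}). Indeed, they generate the invariants of diagonal conjugation. A shortest nonvanishing cycle product equals a principal minor up to sign, so the principal minors cut out the null cone. Hilbert's finiteness criterion then applies.

Evaluating at complex values of $\lambda$, we see that each cycle product of $T$ lies in $\C(\lambda)$. The common denominator $\det(\lambda-M)$ lies in $\C[\lambda]$. By unique factorization, every factor of a nonzero cycle product is therefore a ${\mathbb K}$-multiple of an element of $\C(\lambda)$. So $T_{i_1i_2}(\lambda_1)\cdots T_{i_si_1}(\lambda_s)$ has complex coefficients. Expanding at infinity, we get
\[
(\phi_{i_1}M^{k_1}v_{i_2})\cdots(\phi_{i_s}M^{k_s}v_{i_1})\in\C
\]
for all positive $k_1,\ldots,k_s$, and then for all integers by the Cayley--Hamilton theorem. Every trace of $\bR$ is a polynomial over $\C$ in these numbers and the ${\rm tr}\,M^k$.
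\qed

\end{document}
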